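\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathscr O}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Extension of maps into affine toric varieties]{A short proof of the extension theorem for holomorphic maps into affine toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
L\"ark\"ang and L\'arusson proved that a holomorphic map from a factorial subvariety $S$ of a reduced Stein space $X$ to an affine toric variety, normal or not, extends to $X$ whenever the integral cohomology classes of $S$ of degree at most $2$ extend to $X$.

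We give a short proof of their theorem.  The map is written as a monomial in sections of line bundles, in such a way that no relation among the bundles or the sections has to be preserved when they are extended.  We also show that the hypothesis in degree $2$ is necessary if $X$ is factorial and the target has singular normalisation.  This recovers their nonextendable maps on a product of two annuli.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

\noindent
By the Cartan extension theorem, a holomorphic function on a subvariety $S$ of a Stein space $X$ extends to $X$.  One of the basic questions of Oka theory, in the form it took after Gromov's paper \cite{Gromov1989}, is which targets can replace $\C$ in this statement once topological obstructions are accounted for.  Among manifolds, the answer is the class of Oka manifolds (see \cite{Forstneric2011}).  L\"ark\"ang and L\'arusson \cite{LL2016} took up the question for a class of singular targets, the affine toric varieties.  Here, as in their paper, these are irreducible but need not be normal.

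We have two aims.
\begin{itemize}
\item  To prove the extension theorem of L\"ark\"ang and L\'arusson, in full generality, by one short argument that treats all affine toric targets alike.
\item  To derive their counterexample to the interpolation property from a general converse to that theorem.
\end{itemize}

The extension theorem is \cite[Theorem 1.1]{LL2016}.  A complex space is called \textit{factorial} if all its local rings are unique factorisation domains.

\begin{theorem}[L\"ark\"ang and L\'arusson]  \label{t:main}
Let $X$ be a reduced Stein space and $S\subset X$ a factorial subvariety.  Suppose that for $p=0,1,2$, each class in $H^p(S,\Z)$ is the restriction of a class in $H^p(X,\Z)$.  If $Y$ is any affine toric variety, then each holomorphic map $S\to Y$ is the restriction of a holomorphic map $X\to Y$.
\end{theorem}

Our starting point comes from \cite{LL2016}.  The divisors of the components of the map are nonnegative integer combinations of finitely many effective divisors $D_i$.  Each $D_i$ is cut out by a section $s_i$ of a line bundle $L_i$, and sections can be extended by Cartan's theorem.  (For maps into smooth toric varieties, a description by line bundles and sections is due to Cox \cite{Cox1995}.)

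In \cite{LL2016}, the map is written as a monomial in the $s_i$ alone.  The bundles $L_i$ then satisfy relations, which their extensions to $X$ must satisfy too.  This is arranged by the twisted factorisation theorem \cite[Theorem 2.2]{LL2016}, whose proof solves the relations in cohomology and then corrects the sections by units.  The case with no relations is handled by computing the normalisation of $Y$.  All this is done for targets containing the origin, and the general case is reached by lifting to the normalisation and splitting off a torus.  Uchimoto \cite{Uchimoto2026} has recently built on the twisted factorisation theorem to remove the hypothesis in degree $0$ when $Y$ is normal, a refinement that we do not pursue.

We avoid all of these steps by putting extra factors $t_k$ into the monomial.  They have no zeros on $S$, but those that are not simply functions occur with nonnegative exponents, so \textit{their extensions are allowed to vanish}.  As a result, each $L_i$ may be extended to $X$ in any way at all.  The only preparation this requires is an elementary choice of a lattice basis (Lemma \ref{l:basis}).

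Our second result says that the hypothesis in degree $2$ is the right one.  Following \cite{LL2016}, we call a holomorphic map into $Y$ \textit{nondegenerate} if it sends no irreducible component of its source into the complement of the dense torus of $Y$.

\begin{theorem}  \label{t:converse}
Let $X$ be a factorial Stein space, $S\subset X$ a factorial subvariety, and $Y$ an affine toric variety with singular normalisation.  If all nondegenerate holomorphic maps $S\to Y$ extend to holomorphic maps $X\to Y$, then $H^2(X,\Z)\to H^2(S,\Z)$ is surjective.
\end{theorem}

The closest earlier results are the criterion for extending an individual map in \cite[Corollary 2.6]{LL2016} and the counterexample in \cite[Theorem 1.2(b)]{LL2016}.  From the latter we borrow the idea of building a map out of a relation in a Hilbert basis.

In the next statement, $Y$ is embedded in $\C^n$ by monomials, as in Section \ref{sec:proofs}.

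\begin{corollary}  \label{c:submanifolds}
Let $Y\subset\C^n$ be a $d$-dimensional affine toric variety through the origin, with normalisation different from $\C^d$.  Let $S$ be a connected closed submanifold of $\C^q$.
\begin{enumerate}
\item[(a)]  If $H^2(S,\Z)=0$, then all holomorphic maps $S\to Y$ extend holomorphically to $\C^q$.
\item[(b)]  If $H^2(S,\Z)\neq 0$, then some nondegenerate holomorphic map $S\to Y$ does not.
\end{enumerate}
\end{corollary}

An annulus has a proper holomorphic embedding into $\C^2$ \cite{Laufer1973}, so (b) applies to a product of two annuli in $\C^4$.  This gives \cite[Theorem 1.2(b)]{LL2016}.  Part (b) also applies to the surfaces $z_1z_2z_3=1$ and $z_1^2+z_2^2+z_3^2=1$ in $\C^3$.  We do not revisit the results of \cite{LL2016} that are special to targets with normalisation $\C^d$.

\section{Proofs}
\label{sec:proofs}

\noindent
We write $\N=\{0,1,2,\ldots\}$.  An affine toric variety of dimension $d$ is given by a free abelian group $M$ of rank $d$ together with generators $a_1,\ldots,a_n$ of $M$, as
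\[ Y=\big\{y\in\C^n : y^\alpha=y^\beta \text{ whenever } \alpha,\beta\in\N^n \text{ and } \textstyle\sum\alpha_ja_j=\sum\beta_ja_j\big\} \]
(see \cite[Section 1.1]{CLS2011}; in the notation of \cite{LL2016}, $M=\Z^n/\Lambda$).  Let $\Sigma=\N a_1+\cdots+\N a_n$.  By the equations of $Y$, a holomorphic map $f$ from a reduced complex space $W$ to $Y$ is the same thing as a family of functions $f^u\in\O(W)$, $u\in\Sigma$, that is \textit{multiplicative}:
\[ f^0=1, \qquad f^{u+u'}=f^uf^{u'}. \]
The components of $f$ are $f^{a_1},\ldots,f^{a_n}$.  The map is nondegenerate precisely when no $f^u$ vanishes identically on an irreducible component of $W$.  In that case, setting $f^{u-u'}=f^u/f^{u'}$ gives a multiplicative family of meromorphic functions $f^u$, $u\in M$.

Let $N=\Hom(M,\Z)$ and
\[ \Sigma^\vee=\{v\in N : v\geq 0 \text{ on } \Sigma\}. \]
Gordan's lemma \cite[Proposition 1.2.17]{CLS2011} states that the lattice points of a rational polyhedral cone form a finitely generated monoid.  We may therefore fix a minimal generating set $b_1,\ldots,b_m$ of the monoid $\Sigma^\vee$.  Since $\Sigma$ generates $M$, each $b_i$ is positive somewhere on $\Sigma$.

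Our first lemma is a version of the well-known fact that a pointed affine semigroup of rank $d$ embeds into $\N^d$ (see \cite[Chapter 7]{MS2005}).

\begin{lemma}  \label{l:basis}
There are a basis $w_1,\ldots,w_d$ of $N$ and an integer $r$, $0\leq r\leq d$, such that
\[ w_1,\ldots,w_r\in\Sigma^\vee\subset\Z w_1+\cdots+\Z w_r. \]
\end{lemma}

\begin{proof}
If $\Sigma^\vee=\{0\}$, take $r=0$.  Otherwise, $b_1+\cdots+b_m$ is a positive multiple of a primitive vector $w_1\in\Sigma^\vee$.  Complete $w_1$ to a basis $w_1,\ldots,w_r$ of the direct summand $N\cap(\Q b_1+\cdots+\Q b_m)$ of $N$, and then to a basis of $N$.  For each $j$, either $w_1(a_j)>0$, or all the $b_i$ vanish at $a_j$, in which case so do $w_1,\ldots,w_r$.  Hence adding a large multiple of $w_1$ to $w_2,\ldots,w_r$ moves them into $\Sigma^\vee$.
\end{proof}

We use the standard properties of a factorial complex space.  It is normal, so its connected components are irreducible, and a meromorphic section of a line bundle with divisor $0$ is holomorphic without zeros (see \cite{GR1984}).  Moreover, its divisors are locally principal, so each effective divisor is the divisor of a holomorphic section of a line bundle.

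The next observation is the opening step in the proof of \cite[Theorem 2.2]{LL2016}.

\begin{lemma}  \label{l:divisors}
If $W$ is factorial and $f:W\to Y$ is holomorphic and nondegenerate, then there are effective divisors $D_1,\ldots,D_m$ on $W$ with
\[ \div f^u=b_1(u)D_1+\cdots+b_m(u)D_m \qquad\text{for all } u\in M. \]
\end{lemma}

\begin{proof}
Let $Z$ run through the irreducible components of the zero set of $f^{a_1}\cdots f^{a_n}$, a locally finite family.  The homomorphism $u\mapsto\operatorname{ord}_Z f^u$ lies in $\Sigma^\vee$, so it equals $\sum_i n_{Z,i}\,b_i$ for some $n_{Z,i}\in\N$.  Take $D_i=\sum_Z n_{Z,i}\,Z$.
\end{proof}

Finally, we recall three consequences of Cartan's Theorem B (see \cite{GR1979}) for a subvariety $S$ of a reduced Stein space $X$.  All line bundles are holomorphic.
\begin{enumerate}
\item[(i)]  If $L$ is a line bundle on $X$, then each holomorphic section of $L\vert S$ extends to a holomorphic section of $L$.
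\item[(ii)]  Each line bundle on $S$ is isomorphic to the restriction of one on $X$ if and only if $H^2(X,\Z)\to H^2(S,\Z)$ is surjective.
\item[(iii)]  If $H^1(X,\Z)\to H^1(S,\Z)$ is surjective, then so is $\O^*(X)\to\O^*(S)$.
\end{enumerate}
Here (i) is Cartan's extension theorem.  The exponential sequence gives natural isomorphisms $H^1(W,\O^*)\cong H^2(W,\Z)$ and $\O^*(W)/\exp\O(W)\cong H^1(W,\Z)$ for $W=X,S$.  The first yields (ii), and the second, together with (i), yields (iii).

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $f:S\to Y$ be holomorphic.  By the hypothesis in degree $0$, each connected component of $X$ contains at most one connected component of $S$.  We treat the components of $X$ separately, using a constant map on those that miss $S$.  So we may assume that $S$ is connected, and then $\O(S)$ is an integral domain.

Let $\Sigma'=\{u\in\Sigma:f^u\not\equiv 0\}$.  A sum of two elements of $\Sigma$ lies in $\Sigma'$ if and only if both terms do.  Hence $\Sigma'$ is generated by the $a_j$ that it contains, and a multiplicative family indexed by $\Sigma'$ stays multiplicative when extended by zero to $\Sigma$.  Replacing $\Sigma$ by $\Sigma'$, and $M$ by the group that $\Sigma'$ generates, we may assume that $f$ is nondegenerate.

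Let $e_1,\ldots,e_d$ be the basis of $M$ dual to the basis in Lemma \ref{l:basis}, and write $u\in M$ as $\sum u_ke_k$.  Then
\begin{equation}  \label{e:signs}
u_k\geq 0 \ \text{ if } u\in\Sigma \text{ and } k\leq r, \qquad\quad b_i(e_k)=0 \ \text{ if } k>r.
\end{equation}
Take divisors $D_i$ on $S$ as in Lemma \ref{l:divisors}.  By factoriality and (ii), there are line bundles $L_i$ on $X$ and holomorphic sections $s_i$ of $L_i\vert S$ with $\div s_i=D_i$.  For $k=1,\ldots,d$, let
\[ K_k=\bigotimes_{i=1}^m L_i^{-b_i(e_k)}, \qquad t_k=f^{e_k}\prod_{i=1}^m s_i^{-b_i(e_k)}. \]
The meromorphic section $t_k$ of $K_k\vert S$ has divisor $0$, so it is holomorphic without zeros.  For $k>r$, it is just the function $f^{e_k}$.  By the definition of the $t_k$,
\begin{equation}  \label{e:factorisation}
f^u=\prod_{k=1}^d t_k^{u_k}\,\prod_{i=1}^m s_i^{b_i(u)}, \qquad u\in M.
\end{equation}

Using (i), extend each $s_i$ to a holomorphic section $\tilde s_i$ of $L_i$, and each $t_k$ with $k\leq r$ to a holomorphic section $\tilde t_k$ of $K_k$.  Using (iii), extend each $t_k$ with $k>r$ to a function $\tilde t_k\in\O^*(X)$.  Set
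\[ F^u=\prod_{k=1}^d \tilde t_k^{\,u_k}\,\prod_{i=1}^m \tilde s_i^{\,b_i(u)}, \qquad u\in\Sigma. \]
In this product, $L_i$ occurs with total exponent $b_i(u)-\sum_k u_kb_i(e_k)=0$.  Its value in local trivialisations of the $L_i$ is therefore independent of the trivialisations, so $F^u$ is a function on $X$.  It is holomorphic, because $b_i(u)\geq 0$ and, by \eqref{e:signs}, only the zero-free factors $\tilde t_k$, $k>r$, can have negative exponents.  The exponents are additive in $u$, so the family $(F^u)$ is multiplicative and defines a holomorphic map $F:X\to Y$.  By \eqref{e:factorisation}, $F\vert S=f$.
\end{proof}

\begin{remark}  \label{r:origin}
Suppose that $0\in Y$.  Then $\sum\alpha_ja_j\neq 0$ for all nonzero $\alpha\in\N^n$, since otherwise $y^\alpha=1$ on $Y$.  Separating $0$ from the convex hull of the $a_j$ in $M\otimes\Q$, we find $v\in N$ that is positive at every $a_j$.  Adding a large multiple of $v$ moves any given element of $N$ into $\Sigma^\vee$, so $r=d$.  The same holds with $\Sigma'$ in place of $\Sigma$.  Thus (iii) is not used, and the hypothesis in degree $1$ can be omitted from Theorem \ref{t:main}.  This includes \cite[Theorem 1.4(a)]{LL2016}.
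\end{remark}

We turn to Theorem \ref{t:converse}, for which we need a standard lemma of Bertini type.

\begin{lemma}  \label{l:bertini}
Let $L$ be a line bundle and $D$ a divisor on a factorial Stein space $S$.  Then $L$ has a holomorphic section, not identically zero on any component of $S$, whose divisor has no multiple component and no component in common with $D$.
\end{lemma}

\begin{proof}
We may assume that $S$ is connected.  By (i), the values of a section of $L$ can be prescribed on a closed discrete set.  Choose a section $s\not\equiv 0$, a nonempty closed discrete set $P$ meeting every component of $D$ and of $\div s$, and a section $t$ with no zero in $P$.  Let $U$ be the set of smooth points of $S$ at which $t\neq 0$.  By Sard's theorem, $s/t:U\to\C$ has a regular value $\lambda$ outside the countable set $(s/t)(P)$.

The section $s-\lambda t$ has no zero in $P$, so it does not vanish identically on $S$ or on any component of $D$.  Let $Z$ be a component of its divisor.  If $t$ vanished on $Z$, then so would $s$, and $Z$ would meet $P$, which is impossible.  As the singular locus of $S$ has codimension at least $2$, it follows that $Z$ meets $U$.  Since $\lambda$ is a regular value, $Z$ has multiplicity $1$.
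\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
The normalisation of $Y$ is the toric variety of the semigroup $\{u\in M:b_1(u),\ldots,b_m(u)\geq 0\}$ \cite[Proposition 1.3.8]{CLS2011}.  If $b_1,\ldots,b_m$ were linearly independent, then by Lemma \ref{l:basis} they would form a basis of $\Z w_1+\cdots+\Z w_r$, and the normalisation would be $\C^r\times(\C^*)^{d-r}$.  So there are integers $c_1,\ldots,c_m$ with greatest common divisor $1$ such that $\sum c_ib_i=0$.

Let $L$ be a line bundle on $S$.  Applying Lemma \ref{l:bertini} repeatedly, choose sections $s_i$ of $L^{c_i}$ such that $\div s_1+\cdots+\div s_m$ has no multiple component.  Because $\sum c_ib_i=0$, the products
\[ f^u=s_1^{b_1(u)}\cdots s_m^{b_m(u)}, \qquad u\in\Sigma, \]
are functions.  They define a nondegenerate holomorphic map $f:S\to Y$, which by assumption has a holomorphic extension $F:X\to Y$.  We may discard the components of $X$ that miss $S$, and then $F$ is nondegenerate.

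Let $D_1,\ldots,D_m$ be divisors on $X$ given by Lemma \ref{l:divisors} for $F$.  No $D_i$ contains a component of $S$, for $f^u$ would vanish on that component whenever $u\in\Sigma$ and $b_i(u)>0$.  Being locally principal, the $D_i$ therefore restrict to effective divisors on $S$, and
\[ \sum_i b_i(u)\,D_i\vert S=\div f^u=\sum_i b_i(u)\div s_i, \qquad u\in\Sigma. \]
Let $n_i$ and $n_i'$ be the multiplicities of an irreducible hypersurface of $S$ in $D_i\vert S$ and in $\div s_i$, respectively.  Then $\sum n_ib_i=\sum n_i'b_i$ and $\sum n_i'\leq 1$.  If $n_j'=1$, then $n_j\geq 1$, since otherwise the generator $b_j$ would be redundant.  Thus $n_i\geq n_i'$ for all $i$.  Each $b_i$ is nonnegative and somewhere positive on $\Sigma$, so $\sum(n_i-n_i')b_i=0$ forces $n_i=n_i'$.

We have shown that $D_i\vert S=\div s_i$, so each $L^{c_i}$ extends to $X$.  Since the $c_i$ have greatest common divisor $1$, so does $L$.  Now apply (ii).
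\end{proof}

\begin{proof}[Proof of Corollary \ref{c:submanifolds}]
Part (a) follows from Theorem \ref{t:main} and Remark \ref{r:origin}.  In the proof of Theorem \ref{t:converse}, the hypothesis on $Y$ served only to rule out the normalisation $\C^r\times(\C^*)^{d-r}$.  Here $r=d$ by Remark \ref{r:origin}, so that proof applies, and (b) follows because $H^2(\C^q,\Z)=0$.
\end{proof}

\begin{example}
For comparison with \cite[Example 2.10]{LL2016}, let $Y$ be the cone $xy=z^2$, given by the generators $(1,0)$, $(1,2)$, $(1,1)$ of $M=\Z^2$.  The standard basis satisfies \eqref{e:signs} with $r=2$, and $\Sigma^\vee$ is generated by $b_1=(1,0)$, $b_2=(0,1)$, $b_3=(2,-1)$.  Formula \eqref{e:factorisation} reads
\[ (x,y,z)=(t_1s_1s_3^2,\ t_1t_2^2s_1s_2^2,\ t_1t_2s_1s_2s_3), \]
where $t_1$ and $t_2$ are sections of $K_1=L_1^{-1}\otimes L_3^{-2}$ and $K_2=L_2^{-1}\otimes L_3$ over $S$.  The bundles $K_1$ and $K_2$ are trivial on $S$ but need not be trivial on $X$, so the extensions of $t_1$ and $t_2$ may be forced to have zeros.  The formula defines a holomorphic map $X\to Y$ all the same.

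The relation $b_2+b_3=2b_1$ gives the map $(s_1s_3^2,\,s_1s_2^2,\,s_1s_2s_3)$ in the proof of Theorem \ref{t:converse}, with $s_2$, $s_3$ sections of $L$ and $s_1$ a section of $L^{-2}$, chosen as there.  For factorial $X$, this map extends only if $L$ does.
\end{example}

\end{document}
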